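\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Strategyproof Proportional Committee Elections:\\ Possibility on Lines and Trees, Impossibility with Three Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peters (2018) proved that no weakly efficient approval-based committee rule is both proportional and strategyproof. He asked whether a proportional and strategyproof rule exists when every ballot is an interval on a line of candidates. We answer positively, for all numbers of voters, candidates and seats, and we determine how far the line can be generalized. We obtain (1) an anonymous, linear-time rule on the line that is group-strategyproof, core-stable and satisfies EJR+, together with a strategyproof variant that is also weakly efficient; (2) a computer-free proof that, with three parties and at least ten voters per seat, every anonymous strategyproof rule misses proportionality by a constant fraction of the seats; (3) two characterizations. When ballots are the connected subsets of a connected graph of parties, anonymous, strategyproof and proportional rules exist for all party sizes iff the graph is a path, and they exist for all party-approval elections iff it is a tree. We also show that Pareto efficiency cannot be added, even on the line.
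\end{abstract}

\section{Introduction.}

This article asks when a committee can be elected from approval ballots so that groups are represented in proportion to their size and no voter gains by lying. It constructs such a rule for candidates on a line, and it identifies the graphs on which the same can be done.

Candidates often come with a public order. An association that schedules $k$ meetings may ask each member for the period in which they are available. A city that builds $k$ stops along a tram line may ask each resident which stretch is within walking distance. In a parliamentary election, a voter may accept all the parties in some range of the left--right axis. In each case a ballot is an interval, and a third of the voters would expect to be served by about a third of the seats.

Formally, each of $n$ voters approves some of $m$ candidates, a rule elects $k$ candidates, and the utility of a voter is the number of winners they approve. Proportionality is expressed by axioms that range from justified representation (JR) to the core \cite{ABC} and EJR+ \cite{BP}. All of them are satisfiable; for the core this was proved only recently \cite{BGP}. They are guarantees about the submitted ballots, so their value depends on those ballots being sincere.

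On incentives, the main results are negative. Peters \cite{Peters} proved that if $k\geq 3$, $m\geq k+1$ and $k$ divides $n$, then no rule satisfies weak forms of proportionality, strategyproofness and efficiency. Kluiving et al.\ \cite{Kluiving} obtained a related result for rules with ties. Delemazure et al.\ \cite{Delemazure} considered party-approval elections \cite{BGPSW}, in which a party may receive any number of seats. They showed that anonymity, strategyproofness and proportionality are incompatible when there are at least four parties, $k\geq 3$ and $2k$ divides $n$. Their proof uses a SAT solver and 635 profiles.

A classical response to an impossibility is to restrict the domain, as Moulin \cite{Moulin} did with single-peaked preferences. For approval ballots the corresponding restriction is the \emph{candidate interval} domain \cite{EL}. Peters \cite[Section 7]{Peters} reported that his solver suggested no impossibility on this domain for small parameters, and posed the problem of finding a proportional rule that is not manipulable on it. We know of no earlier solution.

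The restriction alone does not rescue the usual rules, as an example from \cite{Peters} shows. Take four candidates and $k=3$. Three voters approve $\{1,2,3\}$ and two approve $\{2,3,4\}$. Proportional Approval Voting elects $\{1,2,3\}$. If the last voter reports $\{4\}$, it elects $\{2,3,4\}$. All these ballots are intervals, and the voter gains by letting the others pay for candidates 2 and 3.

The closest positive results concern fairness alone. Pierczy\'nski and Skowron \cite{PS} find core-stable committees on a domain containing the interval one, by computing a fractional committee and rounding it at quantiles. Avramidis, de Berg and Schmidt-Kraepelin \cite{ABS} identify this step with Madow's systematic rounding \cite{Madow}, and use it to obtain the core and EJR+. Our rule on the line and its fairness proof are of the same family. What is new there is the resistance to manipulation.

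\medskip
\textbf{We establish the following results:}
\begin{itemize}
\item On the line, the \emph{parking rule} is anonymous and group-strategyproof, and it satisfies the core and EJR+ at the Droop quota. A strategyproof variant is also weakly efficient, so it satisfies every axiom of Peters's theorem.
\item In party-approval elections, the guarantees of the parking rule extend from the line to all trees.
\item With three parties and $n\geq 10k$, every anonymous strategyproof rule sometimes leaves a party more than $10^{-5}k$ seats short of its proportional share. Compared with \cite{Delemazure}, this uses the smallest possible number of parties, has no divisibility condition, excludes approximate proportionality, and is proved by hand. It is informative only for large $k$.
\item Among connected graphs, paths (for arbitrary party sizes) and trees (for party-approval elections) are the only ones on which anonymity, strategyproofness and proportionality are always compatible.
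\item On the line, strategyproofness and JR are incompatible with Pareto efficiency.
\end{itemize}

The positive results have a short explanation. If $H(t)$ is the number of winners among the first $t$ candidates, a voter who approves $[l,r]$ has utility $H(r)-H(l-1)$. We compute $H$ monotonically from the cumulative counts of the \emph{left endpoints} of the ballots. A sincere voter is counted at no threshold before $l$ and at every threshold from $l$ on, which is the best they can do for both terms. Aggregating cumulative totals monotonically, one threshold at a time, is a technique of Laraki and Varloot \cite{LV}, who apply it to probability distributions. Here the totals must be integers and no candidate can hold two seats. We resolve collisions by the parking process of Konheim and Weiss \cite{KW}.

The negative result comes from rounding. A voter who approves two parties must do as well as by naming either one, and so collects whichever of the two is about to be rounded up. With three parties, an area computation shows that an anonymous rule cannot make such opportunities rare. A counting argument then shows that a proportional rule cannot afford them.

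Section \ref{s:model} gives the model. Sections \ref{s:line} and \ref{s:tree} treat lines and trees. Section \ref{s:three} presents the three-party impossibility, and Section \ref{s:char} derives the characterizations. Section \ref{s:limits} examines two possible strengthenings of the result on the line. Proofs that are only sketched in the text are given in full in the appendix.

\section{Model and axioms.}\label{s:model}

\subsection{Elections on a graph.}

The voters are $N=\{1,\dots,n\}$. The parties are the vertices of a finite connected graph $G$ with vertex set $V$, known to the rule. Party $v$ has $b_v\geq 1$ candidates. For a vector $s$ and $A\subseteq V$ we write $s(A)=\sum_{v\in A}s_v$. The number of seats satisfies $1\leq k\leq b(V)$.

\begin{definition}[Ballots and rules]
A \textbf{ballot} is a nonempty set $A\subseteq V$ that is connected in $G$. An \textbf{allocation} is an integer vector $s$ with $0\leq s\leq b$, and a \textbf{committee} is an allocation with $s(V)=k$. A \textbf{rule} $\psi$ maps each profile of ballots $\mathbf A=(A_1,\dots,A_n)$ to one committee. The utility of voter $i$ for $s$ is $s(A_i)$.
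\end{definition}

If all $b_v=1$, this is an ordinary committee election and we identify a committee with its set $W$ of winners. If moreover $G$ is a path, we obtain the candidate interval domain. If all $b_v\geq k$, we obtain a \textbf{party-approval election}. A complete graph puts no restriction on ballots.

\subsection{Incentives and proportionality.}

\begin{axiom}[Anonymity]
Permuting the voters does not change the committee.
\end{axiom}

\begin{axiom}[Strategyproofness]
A nonempty coalition $S$ \textbf{manipulates} at $\mathbf A$ if, for some profile $\mathbf A'$ that agrees with $\mathbf A$ outside $S$,
\[\psi(\mathbf A')(A_i)>\psi(\mathbf A)(A_i)\quad\text{for all } i\in S.\]
A rule is \textbf{strategyproof (SP)} if no single voter ever manipulates, and \textbf{group-SP} if no coalition does.
\end{axiom}

Throughout, $q=n/(k+1)$ is the Droop quota. The next four axioms are conditions on $s=\psi(\mathbf A)$, required at every profile.

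\begin{axiom}[Droop core]
There are no coalition $S$ and allocation $s'$ with $|S|>q\,s'(V)$ and $s'(A_i)>s(A_i)$ for all $i\in S$.
\end{axiom}

\begin{axiom}[Droop EJR+]
There are no party $c$ with $s_c<b_c$, integer $\ell\geq1$ and coalition $S$ with $|S|>\ell q$ such that $c\in A_i$ and $s(A_i)<\ell$ for all $i\in S$.
\end{axiom}

Since $n/k>q$, these imply the usual core and EJR+, in which $\ell$ seats are claimed by at least $\ell n/k$ voters. In particular each implies \textbf{JR}: among any $n/k$ or more voters who approve a common party, someone has positive utility. Our main impossibilities use a much weaker requirement.

\begin{axiom}[$\varepsilon$-Proportionality]
If $h$ voters submit the same ballot $A$, then $s(A)\geq\min\{b(A),(h/n-\varepsilon)k\}$.
\end{axiom}

\begin{remark}\label{r:core}
The Droop core implies $\frac1k$-proportionality. Indeed, let $\ell=\min\{b(A),\lfloor hk/n\rfloor\}$. If $s(A)<\ell$, then $h>\ell q$, and the $h$ voters object with an allocation of $\ell$ seats inside $A$.
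\end{remark}

\begin{axiom}[Weak efficiency]
If $b(\bigcup_iA_i)\geq k$, then no seat goes to a party that nobody approves.
\end{axiom}

\subsection{A rounding function.}

Our rules convert $x\in[0,n]$ votes into
\[\varphi(x)=\#\{j\in\{1,2,\dots\}: jq<x\}\]
seats. The function $\varphi$ is weakly increasing, $\varphi(0)=0$, $\varphi(n)=k$, and
\begin{equation}\label{e:phi}
q\,\varphi(x)\leq x\leq q\,(\varphi(x)+1).
\end{equation}
The left inequality is strict when $\varphi(x)\geq 1$. It follows that $\varphi(x)+\varphi(y)\leq\varphi(x+y)$ whenever $x+y\leq n$.

\section{A strategyproof and proportional rule on the line.}\label{s:line}

Let $G$ be a path. We replace each party $v$ by $b_v$ consecutive candidates. Ballots remain intervals, and each of our axioms for the new election implies the same axiom for the original one. So we may assume that $V=\{1,\dots,m\}$, that all $b_v=1$, and that $A_i=[l_i,r_i]$.

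Fix a set $U\subseteq V$ of eligible candidates with $|U|\geq k$. For $t=0,\dots,m$ let
\[F(t)=\#\{i:l_i\leq t\},\qquad T(t)=\varphi(F(t)),\qquad K(t)=k-|U\cap(t,m]|.\]
Set $Q(0)=0$ and define
\begin{equation}\label{e:rec}
Q(t)=\min\{Q(t-1)+\mathbf 1_U(t),\,T(t)\}\quad(t\geq1),\qquad H(t)=\max\{Q(t),K(t)\}.
\end{equation}
The increments of $Q$ and $K$ at $t$, and hence that of $H$, are integers between $0$ and $\mathbf 1_U(t)$. Also $H(0)=0$ and $H(m)=k$. Therefore
\[W_U=\{t:H(t)>H(t-1)\}\]
is a committee contained in $U$, and $|W_U\cap[1,t]|=H(t)$.

\begin{definition}[Parking rules]
The \textbf{parking rule} elects $W_V$. The \textbf{trimmed parking rule} takes $U=\bigcup_iA_i$. It elects $W_U$ if $|U|\geq k$, and otherwise it elects $U$ together with the leftmost $k-|U|$ other candidates.
\end{definition}

In words, we drop $k$ tokens at evenly spaced quantiles of the left endpoints. Each token moves right to the first free eligible candidate. Tokens that run past the end take the rightmost free eligible candidates.

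For example, let $m=6$, $k=3$, and let the seven ballots be $[1,2]$, $[2,3]$, $[2,4]$, $[2,4]$, $[3,6]$, $[5,6]$, $[6,6]$. The tokens start at the second, fourth and sixth left endpoints, namely $2$, $2$ and $5$. The committee is $\{2,3,5\}$.

\begin{theorem}[Possibility on the line]\label{t:line}
Let $G$ be a path. For all $n$, $k$ and party sizes, both parking rules are anonymous and satisfy the Droop core and Droop EJR+. Moreover:
\begin{enumerate}
\item the parking rule is group-SP;
\item the trimmed parking rule is SP and weakly efficient.
\end{enumerate}
Both are computed from the endpoints of the ballots in $O(n+m)$ arithmetic operations.
\end{theorem}

\begin{proof}[Sketch of proof]
A voter who could gain approves a loser; let $c$ be the last loser in their ballot $[l,r]$. No token has passed $c$, so $H(c)=T(c)$. By lying, the voter can neither raise $T(c)$ nor lower $T$ before $l$, and this gives SP. The same equality shows that $[l,c]$ receives its share of seats, up to rounding, for the left endpoints it contains. Covering a coalition by disjoint intervals of this kind gives the core. Appendix \ref{a:line} contains the details and the argument for coalitions.
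\end{proof}

\begin{remark}
The parking rule reads only the leftmost candidate of each ballot. So voters whose true approval sets are intervals cannot manipulate it even if arbitrary nonempty reports are allowed.
\end{remark}

\section{Extending the rule to party-approval elections on trees.}\label{s:tree}

When parties are large, tokens never collide, and a tree can replace the line. Root the tree at any vertex. Let $V_v$ consist of $v$ and its descendants, and let $\tp(A)$ be the vertex of the ballot $A$ closest to the root.

\begin{definition}[Subtree rule]
Let $F(v)=\#\{i:\tp(A_i)\in V_v\}$. The \textbf{subtree rule} gives party $v$
\[s_v=\varphi(F(v))-\sum_{w\text{ child of }v}\varphi(F(w))\]
seats.
\end{definition}

Since $\varphi$ is weakly increasing and superadditive, $s_v\geq0$. By telescoping, $s(V_v)=\varphi(F(v))$, and in particular $s(V)=k$.

\begin{theorem}[Possibility on trees]\label{t:tree}
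In every party-approval election on a tree, the subtree rule is anonymous and group-SP, and it satisfies the Droop core and Droop EJR+.
\end{theorem}

\begin{proof}[Sketch of proof]
A ballot is one subtree with some smaller subtrees removed. A sincere voter is counted in the first and in none of the others. For a coalition to gain, its reports must create a net flow of votes into each member's ballot along some edge. The flow would then have no source, which is impossible in a tree. See Appendix \ref{a:tree}.
\end{proof}

\section{Can three parties be represented proportionally?}\label{s:three}

The smallest connected graph that is not a tree is the triangle. It describes an election with three parties and unrestricted ballots.

\begin{theorem}[Three-party impossibility]\label{t:three}
Consider a party-approval election on the triangle with $n\geq10k$. For every anonymous SP rule there are a profile and a party $a$ such that
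\[s_a<\Bigl(\frac{x_a}{n}-10^{-5}\Bigr)k,\]
where $x_a$ is the number of voters who approve only $a$.
\end{theorem}

\begin{proof}[Sketch of proof]
Suppose that no such profile exists. Let $y_a$ voters approve the two parties other than $a$. Measure in votes what party $a$ receives beyond its own $x_a$ votes, and let $\sigma_a(y)$ be the average of this surplus over a large grid of vectors $x$.

The three singleton reports of one voter produce a triangle of integer outcomes. We show that the advantage of choosing between two singleton reports can only be avoided when this triangle has positive area. By anonymity these triangles fit into one planar grid, so their total area is $O(k^2)$ and few of them are nondegenerate. Up to small errors, SP then gives
\[\sum_a\bigl(\sigma_a(y+e_a)-\sigma_a(y)\bigr)\leq-\tfrac45 .\]
We average this over a simplex of vectors $y$. The left side telescopes to the boundary, where SP and proportionality bound its average below by about $-\frac34$. Appendix \ref{a:three} gives the proof with explicit errors.
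\end{proof}

Delemazure et al.\ \cite{Delemazure} call the condition $s_a\geq\lfloor x_ak/n\rfloor$ \emph{weak proportional representation}. By Theorem \ref{t:three}, it is incompatible with anonymity and SP for three parties whenever $k\geq10^5$ and $n\geq10k$. For two parties it is compatible with them, by Theorem \ref{t:tree}. We have not optimized the constants.

\begin{remark}
Indivisibility is essential. If seats were divisible, each voter could assign $k/n$ seats to a party they approve, as in random dictatorship \cite{BMS}. This is anonymous, SP and exactly proportional. It also works with whole seats when $n$ divides $k$, so some condition on $n/k$ is needed. The theorem says that making the rounding strategyproof costs a number of seats that grows linearly with $k$.
\end{remark}

\section{Characterizing the graphs that admit a rule.}\label{s:char}

Two configurations contain the three-party election.

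\begin{proposition}[Obstructions]\label{p:obs}
Let $k\geq10^6$ and $n\geq11k$. No anonymous SP rule is $10^{-6}$-proportional in either of the following cases.
\begin{enumerate}
\item $V$ is partitioned into three connected, pairwise adjacent sets $V_1,V_2,V_3$, with $b(V_a)\geq k$ for each $a$.
\item Some party $z$ has $b_z=1$, and $V\setminus\{z\}$ is partitioned into $V_1,V_2,V_3$, with $V_a\cup\{z\}$ connected and $b(V_a)\geq k$ for each $a$.
\end{enumerate}
\end{proposition}

\begin{proof}[Sketch of proof]
We treat each $V_a$ as one party. In the second case, a few extra voters force the election of $z$, after which ballots can pass through $z$ at no cost. See Appendix \ref{a:obs}.
\end{proof}

For ordinary committee elections, the proposition applies to a cycle of at least $3k$ candidates, and to three paths of $k$ candidates attached to a common centre.

\begin{theorem}[Paths and trees characterization]\label{t:char}
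For a connected graph $G$, the following are equivalent.
\begin{itemize}
\item[(a)] $G$ is a path.
\item[(b)] Every election on $G$ admits an anonymous group-SP rule satisfying the Droop core and Droop EJR+.
\item[(c)] Every election on $G$ with $k\geq10^6$ admits an anonymous, SP and $10^{-6}$-proportional rule.
\end{itemize}
If (b) and (c) are restricted to party-approval elections, they are equivalent to $G$ being a tree.
\end{theorem}

\begin{proof}
In both versions, (a) implies (b) by Theorem \ref{t:line} or \ref{t:tree}, and (b) implies (c) by Remark \ref{r:core}.

Suppose that $G$ contains a cycle. Cut the cycle into three nonempty arcs. Then repeatedly add an unassigned vertex to a set adjacent to it, until all of $V$ is assigned. With all $b_v=k$ we are in case 1 of Proposition \ref{p:obs}, so (c) fails already for party-approval elections.

Suppose that $G$ is a tree with a vertex $z$ of degree at least three. Group the components of $G-z$ into three nonempty sets. Take $b_z=1$, and $b_v=k$ for $v\neq z$. We are in case 2, so (c) fails.
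\end{proof}

Schummer and Vohra \cite{SV} found a similar divide between trees and cycles for the strategyproof location of a single facility. For committees, limited party sizes move the boundary from trees to paths.

\section{Can the result on the line be strengthened?}\label{s:limits}

\subsection{Requiring Pareto efficiency.}

A rule is \textbf{Pareto efficient} if no other committee is ever at least as good for every voter and better for one.

\begin{theorem}[Pareto impossibility]\label{t:pareto}
On a path of $k+1$ candidates, with $k\geq5$ and $n=2k$, no rule is SP, Pareto efficient and satisfies JR.
\end{theorem}

\begin{proof}
Take two voters with each of the ballots $\{1,2\}$, $\{2,3\}$, $\{4,5\}$, $\{5,6\}$, one voter with $\{2\}$, one with $\{5\}$, and two with $\{c\}$ for each $c\geq7$. Exactly one candidate loses. By JR it is not one of the candidates $c\geq 7$, and by Pareto efficiency it is neither $2$ nor $5$. The four remaining cases are alike, so suppose that $1$ loses.

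Let the two voters with ballot $\{1,2\}$ switch to $\{1\}$, one after the other. By SP, after each switch at most one of $1$ and $2$ is elected. At the end JR elects $1$, so $2$ is the loser. Replacing $3$ by $2$ is then a Pareto improvement.
\end{proof}

\subsection{Letting the axis depend on the profile.}

As in Moulin's theorem, our axis is fixed in advance. One could instead ask for a rule on all profiles that consist of intervals for \emph{some} order of the candidates, with SP required between any two such profiles. This is impossible: the seven-step argument behind Peters's base case \cite{Peters} can be run inside that domain.

\begin{proposition}[Variable axis, after Peters]\label{p:axis}
For $n=k=3$ and four candidates, no rule on this larger domain is SP and satisfies JR.
\end{proposition}

Appendix \ref{a:axis} records the argument. Together with Theorem \ref{t:line}, it answers Peters's question under both readings.

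\section{Conclusion.}

On a known line of candidates, proportionality and strategyproofness do not conflict. A linear-time rule satisfies the core and EJR+ and resists manipulation by coalitions. Weak efficiency is compatible with strategyproofness and these fairness axioms, while Pareto efficiency is not. For anonymous rules and connected ballots, the possibility extends exactly to trees when parties are large, and does not extend at all when party sizes are arbitrary.

Three questions remain. The first is whether Theorem \ref{t:three} holds without anonymity, on which our area bound relies. The second is the smallest number of seats for which three parties already exclude weak proportional representation. The third is the best $\varepsilon$ that an anonymous strategyproof rule can achieve with three parties when $k$ is large.

\medskip
For anonymous rules, the results can be read from the following table.
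\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Graph & Arbitrary party sizes & Party-approval elections\\
\hline
Path & group-SP, core, EJR+ & group-SP, core, EJR+\\
Tree, not a path & SP excludes $10^{-6}$-proportionality & group-SP, core, EJR+\\
Contains a cycle & SP excludes $10^{-6}$-proportionality & SP excludes $10^{-6}$-proportionality\\
\hline
\end{tabular}
\end{center}

\appendix

\section{Guide to the appendix.}

Appendix \ref{a:pos} proves the two possibility theorems. There, unprimed symbols refer to the sincere profile and primed symbols to the profile after a deviation. Appendix \ref{a:three} proves the three-party impossibility, and Appendix \ref{a:other} proves Propositions \ref{p:obs} and \ref{p:axis}. None of the proofs uses a result from the cited papers.

\section{Possibility results.}\label{a:pos}

\subsection{The line.}\label{a:line}

\begin{lemma}[No token passes a loser]\label{l:loser}
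Let $|U|\geq k$, $W=W_U$ and $c\in U\setminus W$. Then $H=Q$ on $[0,c]$ and $Q(c)=T(c)$. Moreover, for $1\leq l\leq c$,
\begin{equation}\label{e:count}
\#\{j:l_j\in[l,c]\}\leq q\,\bigl(|W\cap[l,c]|+1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $H(c-1)=H(c)\geq K(c)>K(c-1)$, so $H(c-1)=Q(c-1)$. Hence
\[Q(c-1)\leq Q(c)\leq H(c)=Q(c-1).\]
Since $c\in U$ and $Q$ does not increase at $c$, (\ref{e:rec}) gives $Q(c)=T(c)$. Also $Q(c)=H(c)\geq K(c)$. As $Q-K$ is weakly decreasing, $Q\geq K$ on $[0,c]$, and so $H=Q$ there.

It follows that $|W\cap[l,c]|=Q(c)-Q(l-1)\geq T(c)-T(l-1)$. By (\ref{e:phi}), $F(c)-F(l-1)\leq q\,(T(c)+1-T(l-1))$. This proves (\ref{e:count}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:line}]
Anonymity, the running time, and the weak efficiency of the trimmed rule follow from the definitions. If the trimmed rule meets a profile with $|\bigcup_i A_i|<k$, it elects all approved candidates, and nobody can object or gain by lying. So assume that the sincere committee is $W=W_U$, where $U$ contains every ballot.

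For a voter $i$ with $A_i\not\subseteq W$, let $c_i$ be the last candidate of $A_i\setminus W$, and let $I_i=[l_i,c_i]$. Since $(c_i,r_i]\subseteq W$, every set $X$ of candidates satisfies
\begin{equation}\label{e:gain}
|X\cap A_i|>|W\cap A_i|\quad\Longrightarrow\quad|X\cap I_i|\geq|W\cap I_i|+1.
\end{equation}

\emph{Droop core.} Suppose that all members of $S$ strictly prefer $X$ to $W$. Pick a member $i$ with the smallest $l_i$, discard all members whose left endpoint lies in $I_i$, and repeat. The picked intervals $I_i$ are disjoint and contain the left endpoints of all members. By (\ref{e:count}) and (\ref{e:gain}), summing over the picked members,
\[|S|\leq\sum q\,(|W\cap I_i|+1)\leq\sum q\,|X\cap I_i|\leq q\,|X|.\]

\emph{Droop EJR+.} Suppose that all members of $S$ approve a loser $c$ and have utility below $\ell$. Let $i\in S$ have the smallest left endpoint. All left endpoints of $S$ lie in $[l_i,c]\subseteq A_i$. By (\ref{e:count}), $|S|\leq q\,(|W\cap A_i|+1)\leq\ell q$.

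\emph{The parking rule is group-SP.} Here $U=V$, so $K'=K$. Suppose that $S$ manipulates. We have
\[F'(t)-F(t)=\#\{i\in S:l'_i\leq t\}-\#\{i\in S:l_i\leq t\}.\]
Call $t$ \emph{good} if $F'(t)\geq F(t)$, $Q'(t)\geq Q(t)$, and some member has $l_i>t$. The index $0$ is good. Let $t$ be the largest good index, and let $i$ be a member with the smallest $l_i$ greater than $t$.

No member has a sincere left endpoint in $(t,l_i)$, so $F'\geq F$ on $[t,l_i-1]$. By induction in (\ref{e:rec}), $Q'\geq Q$ on this range. Hence $H'(l_i-1)\geq H(l_i-1)$. Since $i$ gains, (\ref{e:gain}) now gives $H'(c_i)>H(c_i)\geq K(c_i)$. With Lemma \ref{l:loser} we obtain
\[T'(c_i)\geq Q'(c_i)=H'(c_i)>H(c_i)=Q(c_i)=T(c_i).\]
Thus $F'(c_i)>F(c_i)$, which requires a member whose sincere left endpoint exceeds $c_i$. So $c_i$ is good and $c_i>t$, a contradiction.

\emph{The trimmed rule is SP.} Let voter $i$, with sincere ballot $[l,r]\not\subseteq W$, deviate, and write $c=c_i$. The other ballots do not change, so $U'\supseteq U\setminus[l,r]$.

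If $|U'|<k$, then $W'\supseteq U'\supseteq W\setminus[l,r]$. Since $|W'|=|W|$, the voter does not gain.

Suppose that $|U'|\geq k$. Before $l$ we have $F'\geq F$ and $\mathbf 1_{U'}\geq\mathbf 1_U$, hence $Q'\geq Q$. By Lemma \ref{l:loser},
\[H'(l-1)\geq Q'(l-1)\geq Q(l-1)=H(l-1).\]
Since $c\geq l$, we have $F'(c)\leq F(c)$. Using the lemma again, and $(c,r]\subseteq W$,
\[Q'(r)\leq T'(c)+(r-c)\leq T(c)+(r-c)=H(r).\]
Finally $K'(r)\leq K(r)\leq H(r)$. So $H'(r)\leq H(r)$, and the utility $H(r)-H(l-1)$ does not increase.
\end{proof}

\subsection{Trees.}\label{a:tree}

\begin{proof}[Proof of Theorem \ref{t:tree}]
Anonymity is clear. For a ballot $A$, let $\partial A$ be the set of vertices outside $A$ whose parent is in $A$. Then $V_{\tp(A)}$ is the disjoint union of $A$ and the sets $V_w$, $w\in\partial A$. Therefore
\begin{equation}\label{e:sA}
s(A)=\varphi(F(\tp(A)))-\sum_{w\in\partial A}\varphi(F(w)),
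\end{equation}
and (\ref{e:phi}) gives
\begin{equation}\label{e:tops}
\#\{j:\tp(A_j)\in A\}=F(\tp(A))-\sum_{w\in\partial A}F(w)\leq q\,(s(A)+1).
\end{equation}

We use the following fact. \emph{If two ballots $A$ and $B$ share a vertex $c$, and $\tp(B)$ is at least as deep as $\tp(A)$, then $\tp(B)\in A$.} Indeed, $\tp(B)$ lies on the path from $c$ to $\tp(A)$, and that path is in $A$.

Given a nonempty coalition $S$, scan its members in order of increasing depth of their tops. Keep a member if their top is in no ballot kept so far. The ballots of the resulting set $S_0$ contain all the tops of $S$. By the fact above, they are pairwise disjoint.

\emph{Droop core.} If all members of $S$ strictly prefer an allocation $s'$, then (\ref{e:tops}) gives
\[|S|\leq\sum_{i\in S_0}q\,(s(A_i)+1)\leq\sum_{i\in S_0}q\,s'(A_i)\leq q\,s'(V).\]

\emph{Droop EJR+.} If all members approve a common party, then $S_0$ has a single member $i$. If $s(A_i)<\ell$, then (\ref{e:tops}) gives $|S|\leq\ell q$.

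\emph{Group-SP.} Suppose that $S$ manipulates. For each vertex $v$ other than the root, orient the edge between $v$ and its parent towards $v$ if $F'(v)>F(v)$, and towards the parent if $F'(v)<F(v)$. Otherwise leave it unoriented. The orientation is the direction of the net movement of tops across the edge.

Each $i\in S$ gains. By (\ref{e:sA}), either $F'(\tp(A_i))>F(\tp(A_i))$, in which case $\tp(A_i)$ is not the root, or $F'(w)<F(w)$ for some $w\in\partial A_i$. In both cases an oriented edge enters $A_i$ from outside.

Contract each ballot of $S_0$ to a node. The result is a tree with at least one oriented edge. Following oriented edges backwards, we reach a node with an outgoing edge and no incoming edge. This node contains fewer tops after the deviation than before, so it contains the sincere top of a member of $S$. It is therefore a contracted ballot. But every contracted ballot has an incoming edge, a contradiction.
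\end{proof}

\section{The three-party impossibility.}\label{a:three}

\subsection{A lemma on integer matrices.}

Call an integer $3\times3$ matrix $P$ \emph{admissible} if its columns have a common sum $\kappa$ and each diagonal entry is a largest entry of its row. Define
\begin{gather*}
\tau(P)=\operatorname{tr}P-\kappa,\qquad \omega(P)=\kappa-\sum_a\min_jP_{aj},\\
J(P)=(P_{11}-P_{13})(P_{22}-P_{23})-(P_{12}-P_{13})(P_{21}-P_{23}).
\end{gather*}
Thus $J(P)$ is twice the signed area of the triangle formed by the columns, projected on the first two coordinates.

\begin{lemma}[Area inequality]\label{l:matrix}
Every admissible matrix satisfies $J\geq0$ and $\omega\geq\tau-J$.
\end{lemma}

\begin{proof}
A matrix with equal column sums preserves the plane $\Pi=\{z:z_1+z_2+z_3=0\}$. In the basis $e_1-e_3$, $e_2-e_3$, the restriction of $P$ to $\Pi$ has trace $\tau$ and determinant $J$. The remaining eigenvalue is the column sum. Adding a constant to a row does not change the restriction.

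Let $B_{aj}=P_{aa}-P_{aj}$. This matrix is nonnegative, has zero diagonal and column sums $\tau$, and acts on $\Pi$ as $-P$. Hence $\tau\geq 0$ and
\[\tau J=\det B=B_{12}B_{23}B_{31}+B_{13}B_{21}B_{32}\geq0.\]
If $\tau>0$, then $J\geq0$. If $\tau=0$, then $B=0$ and $J=0$.

Let $C_{aj}=P_{aj}-\min_hP_{ah}$. This matrix is nonnegative, has column sums $\omega$, and acts on $\Pi$ as $P$. Its characteristic polynomial is $(\lambda-\omega)(\lambda^2-\tau\lambda+J)$. The derivative of this polynomial at $\omega$ is the sum of the principal $2\times2$ minors of $\omega I-C$:
\[\omega^2-\tau\omega+J=\sum_{a<j}\bigl[(\omega-C_{aa})(\omega-C_{jj})-C_{ja}C_{aj}\bigr].\]
Each term is nonnegative, because the column sums give $\omega-C_{aa}\geq C_{ja}$ and $\omega-C_{jj}\geq C_{aj}$. So $J\geq\omega(\tau-\omega)$.

If $\tau\leq\omega$, the claim follows from $J\geq0$. If $\tau>\omega$, then $\omega\neq0$, since $\omega=0$ forces $C=0$ and $\tau=0$. As $\omega$ is a nonnegative integer, $\omega\geq1$, and $J\geq\tau-\omega$.
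\end{proof}

\subsection{Averaging the rule.}

For the rest of Appendix \ref{a:three}, let $\varepsilon=10^{-5}$ and $\rho=k/n\leq\frac1{10}$. We assume, for a contradiction, that an anonymous SP rule satisfies
\begin{equation}\label{e:quota}
s_a\geq\rho\,(x_a-\varepsilon n)
\end{equation}
at every profile and for every party $a$.

First, $n\geq10^5$. Otherwise $\varepsilon n<1$. If one voter reports $\{1\}$ and all others report $\{3\}$, then (\ref{e:quota}) gives $s_1>0$ and $s_3>k-2\rho>k-1$, so $s_1+s_3\geq k+1$.

Put
\[R=\lfloor0.49\,n\rfloor,\qquad L=\lceil n/400\rceil,\qquad M=L+3\varepsilon n,\qquad\eta=M/R.\]
Then $2R+L\leq n$, $R\geq0.48\,n$ and $M\leq0.00254\,n$. Hence
\begin{equation}\label{e:const}
\eta\leq0.0053,\qquad\varepsilon n/L\leq0.004.
\end{equation}

Let $y\in\mathbb Z_{\geq0}^3$ with $|y|:=y_1+y_2+y_3\leq L$, and let $u,v\in\{0,\dots,R\}$. Set $x=(u,v,n-|y|-u-v)$. Consider a profile in which $x_a$ voters report $\{a\}$ and $y_a$ voters report $V\setminus\{a\}$. By anonymity, its outcome depends only on $(u,v,y)$, and we denote it by $s(u,v,y)$. Define the surplus vector
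\[g(u,v,y)=s(u,v,y)/\rho-x.\]
Its coordinates sum to $|y|$, so (\ref{e:quota}) gives
\begin{equation}\label{e:range}
-\varepsilon n\leq g_a(u,v,y)\leq L+2\varepsilon n.
\end{equation}
Write $\avg{\cdot}$ for the average over $(u,v)\in\{0,\dots,R-1\}^2$, and set $\sigma(y)=\avg{g(u,v,y)}$. Then
\begin{equation}\label{e:sigma}
\sum_a\sigma_a(y)=|y|,\qquad\sigma_a(y)\geq-\varepsilon n.
\end{equation}

For $u,v\leq R-1$, let $P=P(u,v,y)$ be the matrix with columns
\[s(u+1,v,y),\qquad s(u,v+1,y),\qquad s(u,v,y).\]
These are the outcomes when one voter reports $\{1\}$, $\{2\}$ or $\{3\}$ and the other ballots stay fixed. By SP, reporting $\{a\}$ maximizes $s_a$. So $P$ is admissible, with column sum $k$.

\begin{lemma}[Small average area]\label{l:area}
For every $y$ with $|y|\leq L$, we have $\avg{J(P)}\leq\rho\,(0.2+2\eta)$.
\end{lemma}

\begin{proof}
We omit $y$ from the notation. Let $\widetilde P$ have columns $-s(u,v+1)$, $-s(u+1,v)$, $-s(u+1,v+1)$. The profile of its $j$th column has singleton counts $w-e_j$, for one fixed vector $w$. We pass from $w-e_a$ to $w-e_j$ by switching one voter from $\{j\}$ to $\{a\}$, which cannot lower $s_a$. So $\widetilde P$ is admissible, and $J(\widetilde P)\geq0$ by Lemma \ref{l:matrix}.

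Let $p(u,v)=(s_1(u,v),s_2(u,v))$. The matrices $P$ and $\widetilde P$ correspond to the two halves of the unit square with lower left corner $(u,v)$. By the shoelace formula, $J(P)+J(\widetilde P)$ is the sum of $\det(p,p')$ over the four counterclockwise edges of that square, where $p$ and $p'$ are the values at the start and at the end of an edge. When we add over all squares, interior edges cancel. Thus
\[R^2\avg{J(P)}\leq\sum\det(p,p'),\]
the sum being over the counterclockwise boundary edges of $[0,R]^2$.

Write $\pi=p_1p_2$, $\pi'=p'_1p'_2$, and $\pi_{uv}$ for the value of $\pi$ at $(u,v)$. We have the identities
\begin{align*}
\det(p,p')&=(\pi'-\pi)-(p_2+p'_2)(p'_1-p_1)\\
&=(p_1+p'_1)(p'_2-p_2)-(\pi'-\pi).
\end{align*}
We use the first on horizontal sides and the second on vertical sides. By SP, $p_1$ is weakly increasing in $u$ and $p_2$ is weakly increasing in $v$. By (\ref{e:range}), both lie in $[0,Z]$ with $Z=\rho(R+M)$. So the bottom, right, top and left sides contribute at most
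\[\pi_{R0}-\pi_{00},\qquad2Z^2-\pi_{RR}+\pi_{R0},\qquad2Z^2+\pi_{0R}-\pi_{RR},\qquad\pi_{0R}-\pi_{00},\]
respectively. Here $\pi_{00}\geq0$. By (\ref{e:range}), $\pi_{R0}$ and $\pi_{0R}$ are at most $\rho^2M(R+M)$, and $\pi_{RR}\geq\rho^2(R-M)^2$. The total is therefore at most
\[\rho^2\bigl[4(R+M)^2+4M(R+M)-2(R-M)^2\bigr]=\rho^2R^2(2+16\eta+6\eta^2).\]
The lemma follows from $\rho\leq\frac1{10}$ and $6\eta^2\leq4\eta$.
\end{proof}

\begin{lemma}[Averaged incentive constraints]\label{l:avg}
For $|y|\leq L-1$,
\begin{align}
\sigma_a(y+e_j)-\sigma_a(y)&\leq1+\eta\qquad\text{for all }a,j,\label{e:up}\\
\sum_a\bigl(\sigma_a(y+e_a)-\sigma_a(y)\bigr)&\leq-0.8+4\eta.\label{e:down}
\end{align}
\end{lemma}

\begin{proof}
Consider the voter whose reports define $P$. The singleton counts of the other voters are $z=(u,v,n-|y|-1-u-v)$. If this voter reports $V\setminus\{j\}$, the outcome is $s(u,v,y+e_j)$, and
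\begin{equation}\label{e:pair}
\avg{s_a(u,v,y+e_j)}/\rho=\avg{z_a}+\sigma_a(y+e_j).
\end{equation}
Replacing $u$ by $u+1$, or $v$ by $v+1$, changes $\avg{g_a}$ by at most $M/R=\eta$. This is because the difference telescopes and, by (\ref{e:range}), $g_a$ ranges in an interval of length $M$. Hence
\begin{equation}\label{e:single}
\avg{P_{aa}}/\rho=\avg{z_a}+1+\sigma_a(y)+\delta_a,\qquad|\delta_1|,|\delta_2|\leq\eta,\quad\delta_3=0.
\end{equation}

A voter who approves only $a$ does not gain by reporting $V\setminus\{j\}$, so $s_a(u,v,y+e_j)\leq P_{aa}$. Averaging, and using (\ref{e:pair}) and (\ref{e:single}), gives (\ref{e:up}).

A voter who approves $V\setminus\{a\}$ has utility $k-s_a$ and does not gain by any singleton report. So $s_a(u,v,y+e_a)\leq\min_jP_{aj}$. We sum over $a$ and average. By (\ref{e:pair}),
\[(n-|y|-1)+\sum_a\sigma_a(y+e_a)\leq n-\avg{\omega(P)}/\rho.\]
By (\ref{e:sigma}), the left side of (\ref{e:down}) is therefore at most $1-\avg{\omega(P)}/\rho$.

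Summing (\ref{e:single}) over $a$ gives $\avg{\tau(P)}/\rho\geq(n-|y|-1)+3+|y|-2\eta-n=2-2\eta$. Lemmas \ref{l:matrix} and \ref{l:area} then give $\avg{\omega(P)}/\rho\geq1.8-4\eta$. This proves (\ref{e:down}).
\end{proof}

\subsection{Summing over a simplex.}

\begin{proof}[Proof of Theorem \ref{t:three}]
There are $\Gamma=L(L+1)(L+2)/6$ vectors $y$ with $|y|\leq L-1$, and $3\Gamma/L$ vectors with $|y|=L$. We sum (\ref{e:down}) over $|y|\leq L-1$. For each $a$, the sum telescopes in the direction $e_a$. Since $\sum_a\sigma_a(y)=L$ when $|y|=L$, we obtain
\begin{equation}\label{e:sum}
3\Gamma-D\leq(-0.8+4\eta)\,\Gamma,\qquad\text{where}\quad D=\sum_a\ \sum_{|y|\leq L,\ y_a=0}\sigma_a(y).
\end{equation}

It remains to bound $D$ from above. In the sums below, $i$ and $j$ are nonnegative integers with $i+j\leq L$. Let $w_{ij}=1$ if $i>j$, and $w_{ii}=\frac12$. Letting $(a,c,d)$ range over the six orderings of the parties,
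\[D=\sum_{(a,c,d)}\ \sum_{i\geq j}w_{ij}\,\sigma_a(ie_c+je_d).\]
Applying (\ref{e:up}) $j$ times gives $\sigma_a(ie_c+je_d)\leq\sigma_a(ie_c)+(1+\eta)j$. For each $c$, (\ref{e:sigma}) gives $\sum_{a\neq c}\sigma_a(ie_c)\leq i+\varepsilon n$. Therefore
\[D\leq3\sum_{i\geq j}w_{ij}\bigl[i+\varepsilon n+2(1+\eta)j\bigr]=\frac32\sum_{i,j}\bigl[(i+j)+(1+2\eta)\min(i,j)+\varepsilon n\bigr].\]
The last sum has $3\Gamma/L$ terms. Grouping them by $t=i+j$,
\[\sum_{i,j}(i+j)=\sum_{t=0}^Lt(t+1)=2\Gamma,\qquad\sum_{i,j}\min(i,j)=\sum_{t=0}^L\lfloor t^2/4\rfloor\leq\frac\Gamma2.\]
Hence
\[D\leq\Gamma\Bigl[3+\frac34(1+2\eta)+\frac92\cdot\frac{\varepsilon n}L\Bigr].\]
Together with (\ref{e:sum}), this gives $0.05\leq5.5\,\eta+4.5\,\varepsilon n/L$. By (\ref{e:const}), the right side is less than $0.048$, a contradiction.
\end{proof}

\section{Other impossibility results.}\label{a:other}

\subsection{Cycles and branching vertices.}\label{a:obs}

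\begin{proof}[Proof of Proposition \ref{p:obs}]
Let $\delta=10^{-6}$, and suppose that $\psi$ is anonymous, SP and $\delta$-proportional. In each case we build a three-party rule that contradicts Theorem \ref{t:three}.

\emph{Case 1.} Replace each ballot $X\subseteq\{1,2,3\}$ by the connected set $\bigcup_{a\in X}V_a$. Apply $\psi$, and give $s(V_a)$ seats to party $a$. Utilities are preserved, so the new rule is anonymous and SP. Since $b(V_a)\geq k$, it satisfies $s(V_a)\geq(x_a/n-\delta)k$. Theorem \ref{t:three} excludes this.

\emph{Case 2.} Fix the ballots of $h=\lfloor\delta n\rfloor+1$ voters at $\{z\}$. We have $\delta<h/n\leq2\delta$, so $\delta$-proportionality forces $s_z=1$ whatever the others report. Consider the three-party election with the other $n'=n-h$ voters and $k'=k-1$ seats. Note that $n'\geq10k'$.

Replace each ballot $X$ by the connected set $\{z\}\cup\bigcup_{a\in X}V_a$. Apply $\psi$, and give $s(V_a)$ seats to party $a$. The utilities in the two elections differ by the constant $1$, so the new rule is anonymous and SP. Using $1\leq\delta k$ and $x_a/n\geq x_a/n'-h/n$,
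\[s(V_a)\geq\Bigl(\frac{x_a}n-\delta\Bigr)k-1\geq\Bigl(\frac{x_a}{n'}-4\delta\Bigr)k.\]
Since also $s(V_a)\geq0$, we get $s(V_a)\geq(x_a/n'-10^{-5})k'$. Theorem \ref{t:three} excludes this too.
\end{proof}

\subsection{A variable axis.}\label{a:axis}

\begin{proof}[Proof of Proposition \ref{p:axis}]
Exactly one candidate loses, and JR elects every candidate that is reported as a singleton. For a voter $i$ and a labelling $w_1,w_2,w_3,z$ of the candidates, consider the profile in which $i$ reports $\{w_i,z\}$ and each other voter $j$ reports $\{w_j\}$. Say that the state $(i;w_1,w_2,w_3,z)$ \emph{holds} if $z$ loses there. By JR, some state with $i=1$ holds.

Suppose that a state holds, and let $j\neq i$. Change the ballot of $j$ to $\{w_j,w_i\}$. This voter could obtain both candidates by reporting $\{w_j\}$, so by SP both are elected. The third voter's candidate is elected by JR, so $z$ still loses. Now change the ballot of $i$ to $\{z\}$. Then JR elects $z$, and SP for voter $i$ forces $w_i$ to lose. So the state obtained by exchanging the labels $w_i$ and $z$, and replacing $i$ by $j$, also holds. All three profiles consist of intervals for an order that begins $z,w_i,w_j$.

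Apply this step seven times, along the voters $1,2,3,2,3,2,3,1$. The last six exchanges cancel, because the product of two distinct overlapping transpositions has order three. We return to the initial profile with $w_1$ and $z$ exchanged. That profile then has two losers, a contradiction.
\end{proof}

\end{document}
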